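\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{thrmx}{Theorem}
\renewcommand{\thethrmx}{\Alph{thrmx}}
\newtheorem{corx}{Corollary}
\renewcommand{\thecorx}{\Alph{corx}}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{exmple}[thrm]{Example}
\newtheorem{rmk}[thrm]{Remark}

\title[The rKT property for Lorentzian polynomials]{A short proof of the rKT property for Lorentzian polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the reverse Khovanskii--Teissier inequality of Hu and Xiao for Lorentzian polynomials, in full generality and with the same constant. The proof starts from the definition, expands two squares and telescopes one product. It quotes no result on Lorentzian or log-concave polynomials. We also show by an explicit family that the constant is optimal for derivatives of all orders, and that so is the constant in the associated Pl\"unnecke--Ruzsa inequality.
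\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Lorentzian polynomials, due to Br\"and\'en--Huh \cite{BH} and, in the language of complete log-concavity, to Anari--Liu--Oveis Gharan--Vinzant \cite{ALOV}, give a common framework for intersection numbers of nef classes, mixed volumes of convex bodies and counting problems on matroids. Hu and Xiao \cite{HX} showed that they all satisfy a reverse Khovanskii--Teissier (rKT) inequality, and drew from this a series of consequences in complex and convex geometry.

The purpose of this paper is to prove their inequality directly from the definition, in about one page.

We first fix the notation. Let $e_1,\dots,e_n$ be the standard basis of $\mathbb{R}^n$. For $\alpha\in\mathbb{N}^n$ and $w\in\mathbb{R}^n$, put
\[
|\alpha|=\sum_i\alpha_i,\qquad \partial^\alpha=\partial_1^{\alpha_1}\cdots\partial_n^{\alpha_n},\qquad D_w=\sum_i w_i\partial_i .
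\]

\begin{defn}[\cite{BH}]\label{def}
Let $f\in\mathbb{R}[x_1,\dots,x_n]$ be homogeneous of degree $d$. It is \emph{strictly Lorentzian} if every monomial of degree $d$ has a positive coefficient in $f$, and the Hessian of $\partial^\delta f$ has signature $(+,-,\dots,-)$ for every $\delta\in\mathbb{N}^n$ with $|\delta|=d-2$. Limits of such polynomials are called \emph{Lorentzian}, and they form the set $L^d_n$.
\end{defn}

\subsection{Motivation}

The model for the rKT property is an inequality of Lehmann--Xiao \cite{LX}: nef classes $B,A_1,\dots,A_n$ on a compact K\"ahler manifold of dimension $n$ satisfy
\[
(B^n)(A_1\cdots A_n)\le\binom nk\,(B^{n-k}\cdot A_1\cdots A_k)(B^k\cdot A_{k+1}\cdots A_n).
\]
Its Lorentzian counterpart is obtained in \cite{HX} by a double induction from the Rayleigh inequality
\begin{equation}\label{rayleigh}
f\,\partial_i\partial_jf\le 2\Big(1-\frac1d\Big)\partial_if\,\partial_jf\qquad\text{on }\mathbb{R}^n_{\ge0},
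\end{equation}
which is quoted from \cite[Section 2]{BH}.

Most of the difficulty lies in \eqref{rayleigh}. Definition \ref{def} only concerns derivatives along coordinate directions, whereas \eqref{rayleigh} holds at every point of the orthant. In \cite{BH} the gap is bridged by the Hodge--Riemann relation \cite[Theorem 2.16]{BH}, whose proof uses stable polynomials and a Nuij-type homotopy. One may ask how little is needed to get from the definition to the rKT property.

\subsection{General principle}

For nonnegative integers $k,l$ with $k+l\le d$, set
\[
c(d,k,l)=2^{kl}\,\frac{(d-k)!\,(d-l)!}{d!\,(d-k-l)!},\qquad c_d=\max_{k+l\le d}c(d,k,l).
\]
The following is the main theorem of Hu and Xiao \cite[Theorem 2.5]{HX}.

\begin{thrmx}[Hu--Xiao]\label{A}
Let $f\in L^d_n$ and $x\in\mathbb{R}^n_{\ge0}$. If $\beta,\gamma\in\mathbb{N}^n$ and $|\beta|+|\gamma|\le d$, then
\[
f(x)\,\partial^{\beta+\gamma}f(x)\le c(d,|\beta|,|\gamma|)\;\partial^\beta f(x)\,\partial^\gamma f(x).
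\]
\end{thrmx}

Our proof uses one move twice: shift a vector until it is orthogonal to a positive vector, then expand its square. The first use passes from coordinate directions to all nonnegative directions, and the second produces the factor $2$. Multiplying $|\beta||\gamma|$ such factors gives the theorem.

As in \cite{HX}, a Pl\"unnecke--Ruzsa inequality follows.

\begin{corx}[Hu--Xiao]\label{PR}
If $f\in L^d_n$ and $x,y,z\in\mathbb{R}^n_{\ge0}$, then
\[
f(x)f(x+y+z)\le c_d\,f(x+y)f(x+z).
\]
\end{corx}

The proof also suggests an extremal family, which gives the following complement.

\begin{thrmx}\label{B}
Let $n=3$. For any $d,k,l$ with $k+l\le d$, the constant $c(d,k,l)$ is the least one for which Theorem \ref{A} holds for all $|\beta|=k$, $|\gamma|=l$. For any $d$, the constant $c_d$ is the least one for which Corollary \ref{PR} holds.
\end{thrmx}

\subsection{Applications}

The second half of the proof works for any symmetric multilinear form that satisfies the Hodge index theorem. So the rKT inequalities of \cite{HX} for $m$-positive classes and Schur classes follow from the respective Hodge index theorems without passing through a polynomial; see Theorem \ref{geom}.

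\subsubsection*{Related work}

There are shorter ways to the Hodge--Riemann relation than the one in \cite{BH}. Br\"and\'en--Leake \cite[Section 2]{BL} use a Bochner-type matrix inequality and the Perron--Frobenius theorem. The most elementary way we know, and the closest to this paper, is \cite[Theorem 3.2]{ALOV}. It rests on the equivalence of six forms of log-concavity and on two lemmas about sums of log-concave polynomials \cite[Lemmas 2.1, 3.3, 3.4]{ALOV}. In either case one still has to derive \eqref{rayleigh} from the signature of the Hessian as in \cite{BH}, and then run the induction of \cite{HX}.

Our proof owes the following to earlier work.
\begin{itemize}
\item The idea behind Lemma \ref{index}, adding two quadratic forms that are nonpositive on a common hyperplane, comes from \cite[Lemma 3.3]{ALOV}. The implication \eqref{H} below corresponds to one of their six conditions.
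\item Lemma \ref{two} is a polarized form of \eqref{rayleigh}. For a single Lorentzian matrix it is the known bound for triangular ratios, see \cite{HHSW}.
\item The product \eqref{tele} is the double induction of \cite{HX} done in one step.
\end{itemize}
The simplification is that \eqref{H} alone carries the whole argument. It reproduces itself under addition of directions by a one-line identity, and it yields the factor $2$ when tested on a single vector. Thus log-concavity, Hessians at variable points, determinants, interlacing and all conversions between equivalent conditions drop out. The signature is used only for the Hessians named in Definition \ref{def}, and factorials appear only in the last line.

For $k=l=1$, the optimality of $c(d,k,l)$ is due to \cite{BH}. Optimal constants for coefficient ratios of ternary Lorentzian polynomials are studied in general in \cite{BRS,CGLWW}, where they are expressed by variational formulas. The first part of Theorem \ref{B} evaluates one family of these constants directly. Volume polynomials satisfy stronger inequalities, which do not follow from the Lorentzian property; see \cite{HMWX}.

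\subsection*{Organization}

Sections \ref{s21} and \ref{s22} contain the entire proof of Theorem \ref{A}. Corollary \ref{PR} and Theorem \ref{B} are proved in Sections \ref{s23} and \ref{s24}. Section \ref{s3} records the geometric version.

\section{General principle}

\subsection{Lorentzian polynomials}\label{s21}

Fix a strictly Lorentzian polynomial $f$ of degree $d\ge2$, and let $\mathcal{C}=\mathbb{R}^n_{\ge0}\setminus\{0\}$. For vectors $w_1,\dots,w_d\in\mathbb{R}^n$, write
\[
[w_1\cdots w_d]=D_{w_1}\cdots D_{w_d}f\in\mathbb{R}.
\]
This bracket is symmetric and multilinear, so we treat its argument as a commutative product, like an intersection number. Since all coefficients of $f$ are positive,
\begin{equation}\label{P}\tag{P}
[w_1\cdots w_d]>0\qquad\text{for }w_1,\dots,w_d\in\mathcal{C}.
\end{equation}

\begin{lem}\label{index}
Let $W$ be a product of $d-2$ vectors of $\mathcal{C}$. Then for all $v\in\mathcal{C}$ and $z\in\mathbb{R}^n$,
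\begin{equation}\label{H}\tag{H}
[Wvz]=0\quad\Longrightarrow\quad[Wz^2]\le0.
\end{equation}
\end{lem}

\begin{proof}
We use induction on the total number of nonzero coordinates of the factors of $W$. Assume $[Wvz]=0$.

Suppose first that every factor has just one nonzero coordinate; this includes the case $d=2$. Then the bilinear form $(p,q)\mapsto[Wpq]$ is a positive multiple of a Hessian in Definition \ref{def}, so it has signature $(+,-,\dots,-)$. Two orthogonal vectors for such a form cannot both have positive square. As $[Wv^2]>0$, we get $[Wz^2]\le0$.

Otherwise, split one factor to write $W=U(a+b)$, where $a,b\in\mathcal{C}$ have disjoint supports. The induction hypothesis applies to $Ua$ and to $Ub$. Since $[Uabv]>0$, we can choose $s\in\mathbb{R}$ so that $y=z+sv$ satisfies
\[
[Uaby]=0.
\]
This one equation is the premise of \eqref{H} both for $Ua$, with $b$ in the role of $v$, and for $Ub$, with $a$ in the role of $v$. Hence $[Uay^2]\le0$ and $[Uby^2]\le0$. Using $[Wvz]=0$ to expand the square of $y$, we obtain
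\[
[Wz^2]\le[Wz^2]+s^2[Wv^2]=[Wy^2]=[Uay^2]+[Uby^2]\le0.\qedhere
\]
\end{proof}

\subsection{rKT property for Lorentzian polynomials}\label{s22}

We keep the same $f$ and the same notation.

\begin{lem}\label{two}
Let $W$ be a product of $d-2$ vectors of $\mathcal{C}$, and let $x,u,v\in\mathcal{C}$. Then
\[
[Wx^2]\,[Wuv]\le2\,[Wxu]\,[Wxv].
\]
\end{lem}

\begin{proof}
Put $t=[Wuv]/[Wxv]>0$, so that $[Wv(u-tx)]=0$. By \eqref{H}, and since $[Wu^2]>0$,
\[
0\ge[W(u-tx)^2]\ge t^2[Wx^2]-2t[Wxu].
\]
Thus $t[Wx^2]\le2[Wxu]$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $k=|\beta|$ and $l=|\gamma|$. If $kl=0$, the two sides are equal, so assume $k,l\ge1$. Both sides are continuous in $(f,x)$, so we may also assume that $f$ is strictly Lorentzian and $x\in\mathcal{C}$.

Write $\partial^\beta=D_{u_1}\cdots D_{u_k}$ and $\partial^\gamma=D_{v_1}\cdots D_{v_l}$, where the $u_i,v_j$ are standard basis vectors. Consider the positive numbers
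\[
a_{i,j}=[x^{d-i-j}\,u_1\cdots u_i\,v_1\cdots v_j],\qquad 0\le i\le k,\quad 0\le j\le l.
\]
For $i,j\ge1$, Lemma \ref{two} with $W=x^{d-i-j}u_1\cdots u_{i-1}v_1\cdots v_{j-1}$, $u=u_i$ and $v=v_j$ says that $a_{i-1,j-1}\,a_{i,j}\le2\,a_{i,j-1}\,a_{i-1,j}$. Therefore
\begin{equation}\label{tele}
\frac{a_{0,0}\,a_{k,l}}{a_{k,0}\,a_{0,l}}
=\prod_{i=1}^k\prod_{j=1}^l\frac{a_{i-1,j-1}\,a_{i,j}}{a_{i,j-1}\,a_{i-1,j}}\le2^{kl}.
\end{equation}
If $g$ is homogeneous of degree $r$, differentiating $g(tx)=t^rg(x)$ $r$ times in $t$ gives $D_x^rg=r!\,g(x)$. So the left side of \eqref{tele} equals
\[
\frac{d!\,(d-k-l)!}{(d-k)!\,(d-l)!}\cdot\frac{f(x)\,\partial^{\beta+\gamma}f(x)}{\partial^\beta f(x)\,\partial^\gamma f(x)},
\]
and the theorem follows.
\end{proof}

\subsection{Pl\"unnecke--Ruzsa inequalities for Lorentzian polynomials}\label{s23}

For completeness we include the deduction of the corollary, which is that of \cite[Section 2.3]{HX}.

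\begin{proof}[Proof of Corollary \ref{PR}]
By Taylor's formula and Theorem \ref{A},
\begin{align*}
f(x)f(x+y+z)&=\sum_{|\beta|+|\gamma|\le d}f(x)\,\partial^{\beta+\gamma}f(x)\,\frac{y^\beta z^\gamma}{\beta!\,\gamma!}\\
&\le c_d\sum_{\beta,\gamma}\partial^\beta f(x)\,\partial^\gamma f(x)\,\frac{y^\beta z^\gamma}{\beta!\,\gamma!}
=c_d\,f(x+y)f(x+z).
\end{align*}
The terms added in the second sum, those with $|\beta|+|\gamma|>d$, are nonnegative.
\end{proof}

\subsection{Optimality of the constants}\label{s24}

The proof of Lemma \ref{two} discards the term $[Wu^2]$. We therefore look for a polynomial in which these terms are negligible while every factor in \eqref{tele} is close to $2$.

\begin{proof}[Proof of Theorem \ref{B}]
For $0<\varepsilon<1$, let
\[
f_\varepsilon=\sum_{i+j\le d}p_{i,j}\,\frac{x_1^{d-i-j}\,x_2^i\,x_3^j}{(d-i-j)!\,i!\,j!},
\qquad p_{i,j}=(2-\varepsilon)^{ij}\,\varepsilon^{i^2+j^2}.
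\]
For $i+j\le d-2$, the Hessian of $\partial_1^{d-2-i-j}\partial_2^i\partial_3^jf_\varepsilon$ is
\[
\begin{pmatrix}
p_{i,j}&p_{i+1,j}&p_{i,j+1}\\
p_{i+1,j}&p_{i+2,j}&p_{i+1,j+1}\\
p_{i,j+1}&p_{i+1,j+1}&p_{i,j+2}
\end{pmatrix}
=p_{i,j}\,\Delta
\begin{pmatrix}
1&1&1\\ 1&\varepsilon^2&2-\varepsilon\\ 1&2-\varepsilon&\varepsilon^2
\end{pmatrix}\Delta,
\]
where $\Delta=\operatorname{diag}(1,\,p_{i+1,j}/p_{i,j},\,p_{i,j+1}/p_{i,j})$. The middle matrix has the quadratic form
\[
(\xi_1+\xi_2+\xi_3)^2-(1-\varepsilon)\big((\xi_2-\xi_3)^2+\varepsilon(\xi_2^2+\xi_3^2)\big),
\]
of signature $(+,-,-)$. Hence $f_\varepsilon$ is strictly Lorentzian.

Take $x=e_1$, $\beta=ke_2$ and $\gamma=le_3$. As $\varepsilon\to0$,
\[
\frac{f_\varepsilon(x)\,\partial^{\beta+\gamma}f_\varepsilon(x)}{\partial^\beta f_\varepsilon(x)\,\partial^\gamma f_\varepsilon(x)}
=(2-\varepsilon)^{kl}\,\frac{(d-k)!\,(d-l)!}{d!\,(d-k-l)!}\longrightarrow c(d,k,l).
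\]
This proves the first statement.

For the second, take in addition $y=\varepsilon^{-2k}e_2$ and $z=\varepsilon^{-2l}e_3$. Then
\[
\varepsilon^{k^2+l^2}f_\varepsilon(x+y+z)
=\sum_{i+j\le d}\frac{(2-\varepsilon)^{ij}\,\varepsilon^{(i-k)^2+(j-l)^2}}{(d-i-j)!\,i!\,j!}
\longrightarrow\frac{2^{kl}}{(d-k-l)!\,k!\,l!},
\]
and in the same way
\[
\varepsilon^{k^2}f_\varepsilon(x+y)\longrightarrow\frac1{(d-k)!\,k!},\qquad
\varepsilon^{l^2}f_\varepsilon(x+z)\longrightarrow\frac1{(d-l)!\,l!}.
\]
Since $f_\varepsilon(x)=1/d!$, we get
\[
\frac{f_\varepsilon(x)f_\varepsilon(x+y+z)}{f_\varepsilon(x+y)f_\varepsilon(x+z)}\longrightarrow c(d,k,l).
\]
It remains to choose $(k,l)$ with $c(d,k,l)=c_d$.
\end{proof}

\section{Applications to complex geometry}\label{s3}

In geometry, \eqref{H} is the usual statement of the Hodge index theorem, so Lemma \ref{index} is not needed.

\begin{thrm}\label{geom}
Let $X$ be a compact K\"ahler manifold of dimension $n$, let $2\le m\le n$, and let $\Omega\in H^{n-m,n-m}(X,\mathbb{R})$. Let $\mathcal{C}\subset H^{1,1}(X,\mathbb{R})$ be a set such that, for all $w_1,\dots,w_m\in\mathcal{C}$ and $z\in H^{1,1}(X,\mathbb{R})$,
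\begin{enumerate}
\item $w_1\cdots w_m\cdot\Omega>0$;
\item $w_1\cdots w_{m-1}\cdot z\cdot\Omega=0$ implies $w_1\cdots w_{m-2}\cdot z^2\cdot\Omega\le0$.
\end{enumerate}
Then for all $B,A_1,\dots,A_m$ in the closure of $\mathcal{C}$ and all $1\le k\le m$,
\begin{multline*}
(B^m\cdot\Omega)(A_1\cdots A_m\cdot\Omega)\\
\le2^{k(m-k)}(B^{m-k}\cdot A_1\cdots A_k\cdot\Omega)(B^k\cdot A_{k+1}\cdots A_m\cdot\Omega).
\end{multline*}
\end{thrm}

\begin{proof}
The case $k=m$ is an equality, and by continuity we may assume that all the classes lie in $\mathcal{C}$. The bracket $[w_1\cdots w_m]=w_1\cdots w_m\cdot\Omega$ is symmetric and multilinear, and it satisfies \eqref{P} and \eqref{H}. Nothing else was used to prove Lemma \ref{two} and \eqref{tele}. Apply \eqref{tele} with $d=m$, $l=m-k$, $x=B$, $u_i=A_i$ and $v_j=A_{k+j}$.
\end{proof}

\begin{exmple}
Conditions (1) and (2) are known in the following two cases, which give the two rKT packages of \cite[Section 3]{HX}. We quote these geometric inputs; they play no role in the proof of Theorem \ref{A}.
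\begin{itemize}
\item $\Omega=\omega^{n-m}$ for a K\"ahler class $\omega$, and $\mathcal{C}$ is the cone of classes that are $m$-positive with respect to a fixed K\"ahler metric in $\omega$; see \cite{Xiao}.
\item $\Omega$ is a nonzero Schur polynomial of degree $n-m$ evaluated at K\"ahler classes, and $\mathcal{C}$ is the K\"ahler cone; see \cite{RT,RSW}.
\end{itemize}
\end{exmple}

\begin{rmk}
By Theorem \ref{B}, no constant below $2^{k(m-k)}$ is a formal consequence of \eqref{P} and \eqref{H}. The constant $\binom mk$, which Hu and Xiao expected in these two cases, therefore needs further geometric input whenever it is smaller. For $m$-positive classes, see the recent work of Li \cite[Section 8]{Li}.
\end{rmk}

\end{document}
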